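\documentclass[11pt]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{define}{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Run}{\textsc{Run}}

\begin{document}
\title{Lower Bounds for Online Rounding in the $k$-Server Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Randomized $k$-server algorithms are commonly designed in two stages: one computes online a fractional placement of the servers, and then rounds it online to a random placement with the same marginals. On the line and on hierarchically separated trees, the second stage loses only a constant factor in movement. On general $n$-point metrics, tree embeddings give a loss of $O(\log n)$, and it has been open whether a constant is possible.

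We show that it is not, and that $\Theta(\log n)$ is the optimal loss. Our lower bound of $\Omega(\log k)$ holds on a planar graph with $n=2k$ vertices. It applies even if the rounding only has to occupy each point with probability at least a constant fraction of its fractional mass, and even if the fractional solution is lazy and within a constant factor of the offline optimum. The same technique gives $\Omega(\sqrt{\log k})$ in the Euclidean plane. It also separates fractional from randomized online algorithms, with no restriction on the latter, when optional prizes are added to the problem.
\end{abstract}

\section{Introduction}
In the $k$-server problem~\cite{MMS}, $k$ servers occupy points of a metric space. Requests for points arrive one at a time, and each must be served by moving a server there. The goal is to minimize the total distance traveled.

A randomized algorithm for this problem maintains a distribution over exponentially many configurations. Much of the progress on such algorithms~\cite{BBK,BBN,BBMN,BCLLM} has come from avoiding this distribution, by splitting the design into two tasks:
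\begin{enumerate}
\item Design a \emph{fractional} algorithm, which records only the probability that each point holds a server, and pays for transporting this probability mass.
\item \emph{Round} it online, by producing actual servers that realize these probabilities and do not move much more.
\end{enumerate}
Every randomized algorithm induces a fractional one of no larger cost. As Coester and Cosson~\cite{CC} point out, the reverse transformation is known only for very special metrics. In this paper we determine its worst-case price on general metrics.

\subsection{Background: Fractional Algorithms and Rounding}
Let $(X,d)$ be a metric space on $n$ points. A \emph{fractional configuration} is a vector $x\in[0,1]^X$ whose entries sum to $k$. An \emph{execution} consists of an integral configuration $x_0$, followed by requests $r_t$ and fractional configurations $x_t$ with $x_t(r_t)=1$. Its cost is the sum of the transportation distances between consecutive configurations. It is \emph{lazy} if $r_t$ is the only point whose mass can increase at time $t$.

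A \emph{rounding} is a randomized online algorithm that starts at $x_0$. After seeing $(r_t,x_t)$, it moves to a multiset $S_t$ of $k$ points that contains $r_t$. It has \emph{loss} $\rho$ if, on every execution, its expected movement is at most $\rho$ times the cost of the execution, plus a constant independent of the execution.

\begin{define}
For $\alpha\ge1$, a rounding is \emph{$\alpha$-fair} if $\Pr[v\in S_t]\ge x_t(v)/\alpha$ for every execution, time $t$ and point $v$.
\end{define}

Since there are only $k$ servers, a $1$-fair rounding has $\Pr[v\in S_t]=x_t(v)$. This is the usual requirement, called \emph{consistency} in~\cite{BBMN}.

Offline, consistent rounding is free: an execution is a fractional flow in a time-expanded network, and hence an average of integral flows. Online, consistent rounding is lossless on the line and the circle~\cite{DEHLS}. Bansal, Buchbinder, M\k{a}dry and Naor~\cite{BBMN} achieve constant loss on hierarchically separated trees (HSTs), which gives loss $O(\log n)$ on all metrics through the embedding of~\cite{FRT}. To our knowledge, no lower bound growing with $k$ or $n$ was known, even for $\alpha=1$.

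\subsection{Results and Roadmap}
We show that the logarithm cannot be removed from this bound, and that weakening consistency by a constant factor does not help.

\paragraph{Technical Contributions.}
Fairness constraints hold only on average, so they say nothing about an individual sample path. We therefore move them into the objective. Each constraint that we use receives a Lagrange multiplier, which we view as a \emph{prize} for occupying a certain point at a certain time. We then show that \emph{no} online algorithm collects more than a constant times its own movement in prizes, while the fractional solution collects $\Omega(\log k)$ times its movement.

The reason lies in a small gadget. To collect the gadget's prize, an algorithm must vacate a point that soon has to be reoccupied. The replacement arrives along one of two routes, chosen by a coin. Both routes draw on the same server, which cannot wait on both. The fractional solution has no such conflict, since it needs only a fraction of that server for each route. Moreover, its mass travels along shortest paths under either outcome. We can therefore nest $\Theta(\log k)$ levels of gadgets without increasing the fractional cost, while the conflicts of the different levels add up.

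\paragraph{Specific Results.}
\begin{itemize}
\item In Section~\ref{sec:planar} we prove that every $\alpha$-fair rounding has loss $\Omega(\log k/\alpha)$ on a planar graph with $2k$ vertices. For each constant $\alpha$, the optimal loss on $n$-point metrics is thus $\Theta(\log n)$.
\item In Section~\ref{sec:general} we isolate the geometric conditions used by the proof, and obtain the bound $\Omega(\sqrt{\log k}/\alpha)$ in the Euclidean plane.
\item In Section~\ref{sec:weak} we weaken fairness further. A rounding with constant loss cannot be fair even to all points of mass at least $\tau$, for a sufficiently small constant $\tau$.
\item In Section~\ref{sec:prize} we give an unconditional separation between fractional and randomized online algorithms for $k$-server with prizes.
\end{itemize}

\subsection{Related Work}
\paragraph{Contrast with Biased Rounding.}
Some algorithms first distort the fractional solution so that points of small mass receive no server at all. Examples are the doubling of evicted mass in weighted paging~\cite{BBN} and the truncation map of~\cite{BCLLM}. Such schemes are not fair, and our lower bounds do not apply to them. In particular, we do not decide whether the fractional and randomized \emph{competitive ratios} of each metric agree up to a constant. Our results show that a black-box rounding which proves this would have to be biased against points of small mass.

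\paragraph{Other Related Work.}
The worst-case randomized competitive ratio is $\Omega(\log^2k)$~\cite{BCR}, and a recent preprint gives a matching upper bound~\cite{OAI}. The HST rounding of~\cite{BBMN} has been made efficient~\cite{CC} and extended to trees that evolve by merges~\cite{CH}. Lossless simulation of fractional algorithms was studied earlier by T\"urko\u{g}lu~\cite{Tur}, who showed that it is possible on the line and the circle but can fail elsewhere.\footnote{We report the content of this thesis from memory. Our proofs do not use it.}

Recursive edge substitution is a standard source of lower bounds, for example in online Steiner trees~\cite{IW}, in metric embeddings~\cite{Laa,NR}, and for $k$-server itself~\cite{BCR}. Flattening such a construction so that it fits in the plane follows an idea of Alon and Azar~\cite{AA}. Pricing constraints that hold on average is the usual Lagrangean device, as in Whittle's relaxation~\cite{Whi}.

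\section{Fair Rounding on Planar Graphs}
\label{sec:planar}
Throughout, $k\ge12$ and $h=\lfloor\log_{12}k\rfloor$.

\begin{theorem}
\label{thm:planar}
There is a weighted planar graph with $2k$ vertices and maximum degree $5$ on which every $\alpha$-fair rounding has loss at least $h/(2080\alpha)$. This holds even if we only consider lazy executions whose cost is at most $8$ times the offline optimum for their requests.
\end{theorem}

The known upper bound matches this up to a constant.

\begin{proposition}
\label{prop:upper}
(Proved in Appendix~\ref{app}) Every $n$-point metric has a $1$-fair rounding with loss $O(\log n)$.
\end{proposition}

\paragraph{Roadmap.}
Section~\ref{sec:graph} defines the graph and lists the five geometric properties that we need. Section~\ref{sec:exec} describes a random execution on it. Section~\ref{sec:price} introduces the prizes and reduces the theorem to an inequality between prizes and movement. Section~\ref{sec:analysis} proves that inequality.

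\subsection{The Graph}
\label{sec:graph}
The \emph{template} in Figure~\ref{fig:template} has \emph{terminals} $p,q$, eight \emph{inner vertices}, and the twelve directed edges
\[
ps,\qquad sa,\ sc,\ su,\qquad af,\ ab,\ cb,\ uw,\qquad fz,\ bz,\ wz,\qquad zq .
\]

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[>=stealth,every node/.style={circle,draw,inner sep=1pt,minimum size=15pt}]
\node(p) at (-1.6,0){$p$}; \node(s) at (0,0){$s$};
\node(a) at (1.6,1){$a$}; \node(f) at (3.2,1){$f$};
\node(c) at (1.6,0){$c$}; \node(b) at (3.2,0){$b$};
\node(u) at (1.6,-1){$u$}; \node(w) at (3.2,-1){$w$};
\node(z) at (4.8,0){$z$}; \node(q) at (6.4,0){$q$};
\foreach \i/\j in {p/s,s/u,u/w,w/z,a/f,f/z,z/q} \draw[->](\i)--(\j);
\foreach \i/\j in {a/b,s/c,c/b} \draw[->,dashed](\i)--(\j);
\foreach \i/\j in {s/a,b/z} \draw[->,very thick](\i)--(\j);
\end{tikzpicture}
\caption{\label{fig:template}The template. The thick edges are used first. Then $b$ is refilled along one of the two dashed routes.}
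\end{figure}

Start with a single edge, and $h$ times replace every edge by a copy of the template. Call the result $G_h$, and give its edges length $1$. An edge present after $j$ replacements is a \emph{gadget} of depth $j$. Its tail and head are its terminals $p_g$ and $q_g$. Gadgets of depth $h$ are \emph{leaves}. Every other gadget has twelve children, which we name by the edges of the template.

The graph $G_h$ is planar and acyclic, has maximum degree $4$, and has $2+8(12^h-1)/11\le k$ vertices. We attach a path to $p_{\rm root}$ to bring the number of vertices to exactly $k$. These $k$ vertices are the \emph{sites}, and we denote them by $V$.

Let $Y$ be the space in which every edge is a unit interval. The \emph{region} $R_g\subseteq Y$ of a gadget is the union of the leaves below it, and $R_g^\circ=R_g\setminus\{p_g,q_g\}$. Set
\[
\ell_g=d(p_g,q_g),\qquad L=\ell_{\rm root},\qquad \delta_g=\kappa\,\ell_g,\qquad \kappa=1/20 .
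\]
For a non-leaf gadget $g$, define its two \emph{routes} and its \emph{core} in terms of its children:
\[
\Lambda_1=R_{ab},\qquad \Lambda_2=R_{sc}\cup R_{cb},\qquad K_g=R_{sa}\cup R_{bz}\cup\Lambda_1\cup\Lambda_2 .
\]

\begin{lemma}
\label{lem:geom}
(Proved in Appendix~\ref{app}) The following hold, where (P2)--(P4) concern non-leaf gadgets $g$.
\begin{enumerate}
\item[(P1)] $R_g$ is closed, $R_g^\circ\subseteq R_g$ is open, and $p_g,q_g\in R_g\setminus R_g^\circ$. A child $g'$ of $g$ has $R_{g'}\subseteq R_g$, $R^\circ_{g'}\subseteq R^\circ_g$ and $\ell_{g'}\le\ell_g/2$. Distinct children $g',g''$ have $R_{g'}\cap R_{g''}^\circ=\emptyset$.
\item[(P2)] Every point at distance less than $2\delta_g$ from $K_g$ lies in $R_g^\circ$.
\item[(P3)] $d(R_{sa},R_{bz})\ge\delta_g$ and $d(z,\Lambda_1\cup\Lambda_2)\ge\delta_g$.
\item[(P4)] Every point of $R_{sa}$ is at distance at least $2\delta_g$ from $\Lambda_1$, or at distance at least $2\delta_g$ from $\Lambda_2$.
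\item[(P5)] Every directed path in $G_h$ from $p_{\rm root}$ to $q_{\rm root}$ has length at most $2L$.
\end{enumerate}
\end{lemma}

The rest of the argument uses no other geometric information, and we keep $\kappa$ symbolic so that it can be reused later.

To let a site hold more than one unit of mass, we give it a twin at distance $\eta$, attached by a pendant edge. The metric space $X$ consists of the resulting $2k$ points. We choose $\eta>0$ to be at most a quarter of the smallest distance between sites, and at most $L/(3(8^h+1))$. Then $\eta$ is the smallest distance in $X$, and mapping each twin to its site at most doubles distances.

\subsection{The Fractional Execution}
\label{sec:exec}
Give the root weight $\eps_{\rm root}=1$. The children $ps$ and $zq$ of a gadget $g$ have weight $\eps_g$, and its other children have weight $\eps_g/2$. Initially every site has mass $1$. Mass is moved by the procedure in Figure~\ref{fig:run}, whose coins are fair and independent.

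\begin{figure}[htbp]
\centerline{\framebox{\small
\begin{minipage}{5.6in}
{\bf Procedure} $\Run(g)$.\ \ If $g$ is a leaf, perform one \emph{step}: move mass $\eps_g$ from $p_g$ to $q_g$. Otherwise:
\begin{enumerate}
\item Run $sa$, then $bz$. The end of this stage is the \emph{checkpoint} of $g$.
\item Toss a coin. On outcome 1, run $ab$. On outcome 2, run $sc$, then $cb$.
\item On outcome 1, run $su$, $uw$, $wz$. On outcome 2, run $af$, $fz$.
\item Run $ps$, then $zq$.
\end{enumerate}
\end{minipage}}}
\caption{\label{fig:run}The procedure that moves mass $\eps_g$ from $p_g$ to $q_g$.}
\end{figure}

A \emph{phase} consists of $\Run(\mathrm{root})$, followed by a \emph{reset} step that moves mass $1$ from $q_{\rm root}$ back to $p_{\rm root}$. A phase has $8^h+1$ steps. The execution consists of any number of phases.

By induction, the steps of $\Run(g)$ form a flow of value $\eps_g$ from $p_g$ to $q_g$. Since $G_h$ is acyclic, each site sends and receives at most one unit during $\Run(\mathrm{root})$. Hence its mass $m(v)$ stays in $[0,2]$. We call $v$ \emph{full} if $m(v)\ge1$. The following is immediate from (P1).

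\begin{fact}
\label{fact:untouched}
The steps of $\Run(g)$ touch only sites in $R_g$. No earlier step of the same phase touches a site in $R_g^\circ$, so all these sites have mass $1$ when $\Run(g)$ starts.
\end{fact}

We now turn the steps into requests. One of the two points of a site, its \emph{front}, holds mass $\min(1,m(v))$. The other, its \emph{back}, holds the rest. Mass leaves a site from the back first.

\begin{fact}
\label{fact:arrive}
(Proved in Appendix~\ref{app}) Just before a step delivers mass $\eps$ to a site $v$, either $m(v)=1-\eps$ or $m(v)\ge1$.
\end{fact}

In the first case we request the front of $v$, and fill it with the arriving mass. In the second case we request the back of $v$. We fill it with the arriving mass together with $2-m(v)-\eps$ from the front, and then exchange the names front and back. Both moves are lazy.

Each step is followed by a \emph{block} of $N$ \emph{rounds}. A round requests, one by one, all points whose mass is $1$; the fractional configuration does not change. We take
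\[
N=\lceil(12kD+L)/\eta\rceil,\qquad\text{where $D$ is the diameter of $V$.}
\]
For a given algorithm, call a round \emph{quiet} if no server moves during it. In a quiet round, all requested points are occupied simultaneously. Any other round costs at least $\eta$.

\begin{lemma}
\label{lem:frac}
For every outcome of the coins, the execution costs at most $4L$ per phase, and every integral solution for its requests costs at least $L/2$ per phase.
\end{lemma}
\begin{proof}
A step that moves $\eps$ from $v$ to $v'$ costs at most $\eps\,d(v,v')+3\eta$. The unit flow of $\Run(\mathrm{root})$ contributes at most $2L$ by (P5), and the reset contributes $L$. The terms $3\eta$ add up to at most $L$.

For the second claim, consider the blocks just before and just after the reset. If one of them has no quiet round, it costs at least $N\eta\ge L$. Otherwise, note that each of them requests exactly $k$ points. So the solution passes from a configuration with no server on site $p_{\rm root}$, two on $q_{\rm root}$ and one on every other site, to a configuration with one server on every site. This costs at least $L$ after mapping twins to their sites, and hence at least $L/2$ in $X$.
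\end{proof}

\subsection{Pricing the Fairness Constraints}
\label{sec:price}
At the checkpoint of a non-leaf gadget $g$, the back of its vertex $z$ has mass $\eps_g/2$. In the block that follows the last step of Stage~1, we offer a \emph{prize} of $\delta_g/N$ at this point at the end of every round. The coin of $g$ is tossed after this block. An integral algorithm collects a prize if it occupies the point at that moment. Let $\Pi$ denote the total that it collects. The fractional solution collects each prize in proportion to its mass, for a total of $\sum_g\delta_g\eps_g/2$.

For each $j<h$, the gadgets of depth $j$ that are run in a phase carry a unit flow from $p_{\rm root}$ to $q_{\rm root}$. By the triangle inequality,
\begin{equation}
\label{eq:level}
\sum_{g\text{ run, of depth }j}\frac{\delta_g\eps_g}{2}\ \ge\ \frac{\kappa L}{2}.
\end{equation}
So each of the $h$ levels offers the fractional solution a prize proportional to its entire cost. The next proposition shows that integral algorithms cannot exploit this.

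\begin{proposition}
\label{prop:main}
Every randomized online algorithm that starts at $x_0$ and serves the requests satisfies $\E[\Pi]\le13\,\E[\cost]$. This holds even if it knows the construction and sees each coin when it is tossed.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:planar}, given Proposition~\ref{prop:main}]
By fairness and~(\ref{eq:level}), an $\alpha$-fair rounding collects at least $\kappa hL/(2\alpha)$ per phase in expectation. Its expected cost is therefore at least $\kappa hL/(26\alpha)$ per phase. The execution costs at most $4L$ per phase, and the number of phases is arbitrary. Hence the loss is at least
\begin{equation}
\label{eq:loss}
\frac{\kappa h}{104\,\alpha}.
\end{equation}
Substitute $\kappa=1/20$. The executions are lazy, and by Lemma~\ref{lem:frac} they cost at most $8$ times the offline optimum.
\end{proof}

\subsection{Analysis}
\label{sec:analysis}
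We first prove the inequality for a cleaner kind of algorithm. A \emph{site strategy} is a randomized online algorithm that starts with one server on each site. After every step, it holds a multiset of $k$ sites that contains all full sites. It pays the minimum-cost matching distance between consecutive multisets. It \emph{wins} a gadget $g$ if it has at least two servers on $z$ at the checkpoint of $g$. In sums over gadgets, runs in different phases are counted separately.

\begin{lemma}
\label{lem:site}
Every site strategy satisfies $\E\big[\sum_{g\text{ won}}\delta_g\big]\le6\,\E[\cost]$.
\end{lemma}

\subsubsection{Guards and Free Servers}
We follow individual servers. Each full site has one server on it designated as its \emph{guard}; all other servers are \emph{free}. If a site is full both before and after a step, its guard stays in place. This is without loss of generality, since by the triangle inequality some minimum-cost matching fixes the points common to two multisets.

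The other servers move along shortest paths in $Y$, with the $i$-th step occupying the time interval $[i-1,i]$. If a site ceases to be full, its guard is released at the start of the step. If a site becomes full, one of the servers on it is appointed at the end of the step. Thus guards are released or appointed only at the two sites touched by a step. At the start of a phase all $k$ sites are full, so every server is a guard.

While a child $g'$ of $g$ is being run, we \emph{charge to $g$} all movement that takes place in $R_g\setminus R_{g'}$. At any moment the running gadgets form a chain with nested regions. Hence no movement is charged twice.

\begin{define}
A non-leaf gadget $g$ that is run is \emph{paid} if the movement charged to it is at least $\delta_g$. It is \emph{prepared} if, when $\Run(g)$ starts, some free server is at distance less than $\delta_g$ from $K_g$.
\end{define}

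Since the charges are disjoint,
\begin{equation}
\label{eq:paid}
\sum_{g\text{ paid}}\delta_g\le\cost .
\end{equation}

\subsubsection{The Conflict in One Gadget}
The next lemma is the heart of the proof.

\begin{lemma}
\label{lem:conflict}
Fix the random bits of the strategy and the history up to the checkpoint of $g$, and suppose that $g$ is won. Then for at least one outcome of the coin of $g$, the gadget $g$ is paid or prepared, regardless of all later coins.
\end{lemma}
\begin{proof}
Write $\delta=\delta_g$ and $K=K_g$. We may assume that $g$ is not prepared, and that less than $\delta$ has been charged to it by the checkpoint.

We use the following observation three times. Let $Z\subseteq K$ be closed. A server that travels between $Z$ and a point at distance at least $\delta$ from $Z$ covers length at least $\delta$ inside the \emph{collar} $\{y:0<d(y,Z)<\delta\}$. The collar lies in $R_g$ by (P2). If it is disjoint from the regions of the children run during the trip, then all this length is charged to $g$.

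\medskip\noindent\emph{Two free servers.}
Let $n_A$ be the number of sites in $R_{sa}$. By (P2) and Fact~\ref{fact:untouched}, they are all full when $\Run(g)$ starts. Consider their $n_A$ guards. The collar of $R_{sa}$ is disjoint from $R_{sa}$, and from $R_{bz}$ by (P3). So until the checkpoint, these servers remain at distance less than $\delta$ from $R_{sa}$.

Which sites can they guard at the checkpoint? Sites outside $R_{sa}\cup R_{bz}$ have had no change of guard. Sites in $R_{bz}$ are too far away, by (P3). The site $s$ is not full. This leaves at most $n_A-1$ sites, so one of these servers, $\sigma_1$, is free.

Since $g$ is won, there is also a free server $\sigma_2$ on $z$. It differs from $\sigma_1$ because $z\in R_{bz}$.

\medskip\noindent\emph{The bad outcome.}
The server $\sigma_1$ is at distance less than $\delta$ from some point of $R_{sa}$. By (P4), there is an $i\in\{1,2\}$ with $d(\sigma_1,\Lambda_i)\ge\delta$. By (P3), also $d(\sigma_2,\Lambda_i)\ge\delta$. We claim that outcome $i$ makes $g$ paid.

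Suppose that it does not, for some values of the later coins. The children run in Stage~2 have their regions inside $\Lambda_i$. By the observation, neither $\sigma_1$ nor $\sigma_2$ reaches $\Lambda_i$ during this stage. Guards are appointed only in $\Lambda_i$ during this stage, so both servers are still free at its end.

\medskip\noindent\emph{Counting.}
Let $n_K$ be the number of sites in $K$. Let $\mathcal S$ be the set of servers that are in $K$ at some moment of Stages~1 and~2. All children run in these stages have their regions inside $K$. By the observation, every server of $\mathcal S$ was at distance less than $\delta$ from $K$ when $\Run(g)$ started. As $g$ is not prepared, it was then a guard. Guards of sites outside $K$ do not move during these stages, so it guarded a site in $K$. Therefore $|\mathcal S|\le n_K$.

All sites in $K$ had mass $1$ at the start, and a completed run changes only the masses of its two terminals. At the end of Stage~2, the masses that differ from $1$ are thus
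\[
\begin{array}{llll}
\text{outcome 1:} & m(s)=1-\eps_g/2, & m(z)=1+\eps_g/2; &\\[2pt]
\text{outcome 2:} & m(s)=1-\eps_g, & m(z)=1+\eps_g/2, & m(a)=1+\eps_g/2 .
\end{array}
\]
In both cases every site of $K$ except $s$ is full. So $\mathcal S$ contains $n_K-1$ guards. It also contains the two free servers $\sigma_1$, which started in $R_{sa}$, and $\sigma_2$, which stood on $z$. Hence $|\mathcal S|\ge n_K+1$, a contradiction.
\end{proof}

\subsubsection{The Cost of Preparation}
A strategy might avoid the conflict by bringing in free servers ahead of time. We show that one trip cannot prepare too many gadgets.

\begin{lemma}
\label{lem:prepared}
On every sample path, $\sum_{g\text{ prepared}}\delta_g\le2\,\cost$.
\end{lemma}
\begin{proof}
Consider one phase. For a prepared gadget $g$, let $t_g$ be the time at which $\Run(g)$ starts, and let $\sigma_g$ be a free server at distance less than $\delta_g$ from $K_g$ at that time. This server was released earlier in the phase, at a site that lies outside $R_g^\circ$ by Fact~\ref{fact:untouched}. Let $t'_g<t_g$ be the last time before $t_g$ at which it was outside $R^\circ_g$, and put $I_g=(t'_g,t_g]$. During $I_g$ the server stays in $R_g^\circ$, and by (P2) it travels at least $\delta_g$.

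Scan the prepared gadgets in order of increasing depth. \emph{Select} $g$ unless some already selected $g^*$ has $\sigma_{g^*}=\sigma_g$ and $I_{g^*}\cap I_g\neq\emptyset$. In the latter case, \emph{assign} $g$ to such a $g^*$. The selected gadgets account for disjoint pieces of movement, so their values $\delta_g$ sum to at most the cost of the phase.

Suppose $g$ is assigned to $g^*$. Then $R_g^\circ$ meets $R_{g^*}^\circ$, so by (P1) $g^*$ is a proper ancestor of $g$. Thus $t_{g^*}\le t_g$, and since the two intervals meet, $t_{g^*}\in I_g$. Hence $R_g^\circ$ contains the position of $\sigma_{g^*}$ at time $t_{g^*}$. At most one gadget of each depth has this property. By (P1), the gadgets assigned to $g^*$ therefore contribute at most $\delta_{g^*}(\frac12+\frac14+\cdots)=\delta_{g^*}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:site}]
The coin of $g$ is independent of the random bits of the strategy and of the history up to the checkpoint. By Lemma~\ref{lem:conflict},
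\[
\Pr[g\text{ is won}]\le2\Pr[g\text{ is paid or prepared}].
\]
Multiply by $\delta_g$, sum over $g$, and apply~(\ref{eq:paid}) and Lemma~\ref{lem:prepared}.
\end{proof}

\subsubsection{Completing the Proof of Proposition~\ref{prop:main}}
Given an online algorithm on $X$, we build a site strategy. After each step, simulate the algorithm through the following block, and pick one of its $N$ rounds uniformly at random. If this round is quiet, take the configuration of the algorithm at the end of the round, and map each twin to its site. The result contains every full site. If the round is not quiet, call the block \emph{bad}, and place one server on each site.

Let $B$ be the number of bad blocks. A round that is not quiet costs at least $\eta$, so $\E[B]\le\E[\cost]/(N\eta)$, where $\cost$ refers to the given algorithm. Sampling configurations does not increase movement, and mapping to sites at most doubles it. A bad block changes two transitions by at most $kD$ each. So the site strategy moves at most $2\,\cost+2kDB$.

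Let $\Pi'$ be the sum of $\delta_g$ over those gadgets $g$ for which the algorithm occupies the back of $z$ at the end of the round sampled at the checkpoint of $g$. Then $\E[\Pi']=\E[\Pi]$. If that round is quiet, the front of $z$ is occupied too, and the site strategy wins $g$. Each block is the checkpoint block of at most one gadget, and $\delta_g\le L$. Hence $\Pi'\le\sum_{g\text{ won}}\delta_g+LB$. By Lemma~\ref{lem:site} and the choice of $N$,
\[
\E[\Pi]\le12\,\E[\cost]+(12kD+L)\,\E[B]\le13\,\E[\cost].\eqno\qed
\]

\section{The General Technique: Layouts}
\label{sec:general}
Sections~\ref{sec:exec}--\ref{sec:analysis} depend on the graph metric only through Lemma~\ref{lem:geom}. We record this in a form that applies to other spaces.

\begin{define}
Let $Y$ be a metric space in which any two points are joined by a shortest path. A \emph{$\kappa$-layout} in $Y$, for $0<\kappa\le1$, places the $k$ sites at distinct points and assigns sets $R_g^\circ,R_g$ to the gadgets, so that (P1)--(P5) hold with $\delta_g=\kappa\,d(p_g,q_g)$.
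\end{define}

Given a layout, place each twin at a point of $Y$ at distance $\eta$ from its site. The proof of~(\ref{eq:loss}) then applies word for word.

\begin{theorem}
\label{thm:layout}
If $Y$ has a $\kappa$-layout, then $Y$ contains $2k$ points on which every $\alpha$-fair rounding has loss at least $\kappa h/(104\alpha)$.
\end{theorem}

\subsection{The Euclidean Plane}
In the plane, the paths through the template cannot all be straight. Bending them by an angle $\beta$ separates the routes by an amount of order $\beta$, but lengthens them only by a factor $1+O(\beta^2)$. Over $h$ levels we can therefore afford $\beta$ of order $1/\sqrt h$.

\begin{theorem}
There is a set of $2k$ points in the Euclidean plane on which every $\alpha$-fair rounding has loss $\Omega(\sqrt{\log k}/\alpha)$.
\end{theorem}
\begin{proof}
Let $\beta=1/(10\sqrt h)$. Draw the template with
\[
\begin{array}{lllll}
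p=(-20,0), & s=(0,0), & z=(3,0), & q=(23,0), &\\[2pt]
a=(1,\beta), & f=(2,\beta), & c=(1,-\beta), & b=(2,-\beta), &\\[2pt]
u=(1,-3\beta), & w=(2,-3\beta). &&&
\end{array}
\]
Draw each non-leaf gadget as the image of this picture under the orientation-preserving similarity that sends $p,q$ to $p_g,q_g$. Let $R_g$ be the closed rhombus with diagonal $p_gq_g$ whose sides make the angle $\beta/4$ with that diagonal. Let $R_g^\circ$ be its interior. Put the sites that do not belong to $G_h$ at distinct points outside $R_{\rm root}$.

We show that this is a layout with $\kappa=\beta/430$; Theorem~\ref{thm:layout} then gives the bound. By similarity, it suffices to check (P1)--(P4) in the picture above, where $\ell_g=43$ and $\delta_g=\beta/10$. We write $(\xi,\zeta)$ for the coordinates, and $\|\xi\|$ for the distance from $\xi$ to the nearest integer.

Each edge $e$ other than $ps$ and $zq$ is the graph of an affine function $\lambda_e$ over one of the intervals $[0,1]$, $[1,2]$, $[2,3]$. Its slope is at most $3\beta\le0.3$ in absolute value. The derivative of the tangent function is below $2$ on $[-\frac12,\frac12]$, so the sides of $R_e$ have slopes within $\beta/2$ of the slope of $e$. Hence $R_e$ lies over the same interval, and on it
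\begin{equation}
\label{eq:band}
|\zeta-\lambda_e(\xi)|\le\tfrac{\beta}{2}\|\xi\| .
\end{equation}

\emph{(P1) and (P2).} Distinct edges over the same interval satisfy $|\lambda_e(\xi)-\lambda_{e'}(\xi)|\ge2\beta\|\xi\|$. The regions of $ps$ and $zq$ lie over $[-20,0]$ and $[3,23]$. By~(\ref{eq:band}), the regions of distinct children can thus meet only at their terminals.

Over $[-1,4]$, the half-height of $R_g$ is at least $19\tan(\beta/4)>4\beta$. So $R_g^\circ$ contains the box $[-1,4]\times[-4\beta,4\beta]$. By~(\ref{eq:band}), this box contains the $2\delta_g$-neighborhoods of the ten middle regions. The other two regions are copies of $R_g$ shrunk towards $p$ and $q$, so they lie in $R_g$ by convexity. Every child has length at most $20<43/2$.

The eight inner vertices of $g$ are distinct and lie in $R^\circ_g$, but not in $R^\circ_{g'}$ for any child $g'$. Together with (P1), this shows that all sites are distinct.

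\emph{(P3).} We have $\xi\le1$ on $R_{sa}$, $\xi\ge2$ on $R_{bz}$, $\xi\le2$ on $\Lambda_1\cup\Lambda_2$, and $\xi=3$ at $z$.

\emph{(P4).} A point of $R_{sa}$ with $\xi\le1/2$ is at distance at least $1/2$ from $\Lambda_1$. A point of $R_{sa}$ with $\xi\ge1/2$ has $\zeta\ge\beta/4>2\delta_g$ by~(\ref{eq:band}), whereas $\zeta\le0$ on $\Lambda_2$.

\emph{(P5).} A directed path from $p$ to $q$ in the picture has length at most $40+3\sqrt{1+9\beta^2}\le43(1+\beta^2)$. After $h$ replacements, every directed path has length at most $(1+\beta^2)^hL\le2L$.
\end{proof}

\section{Weaker Notions of Fairness}
\label{sec:weak}
One might hope to escape the lower bound by treating points less fairly as their mass decreases. The same prizes show how quickly the guarantee has to decay.

\begin{theorem}
Let $\psi:[0,1]\to[0,1]$ be non-decreasing. On the graph of Theorem~\ref{thm:planar}, every rounding that satisfies $\Pr[v\in S_t]\ge x_t(v)\,\psi(x_t(v))$ for all $t$ and $v$ has loss at least $\frac1{2080}\sum_{j=1}^h\psi(2^{-j})$.
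\end{theorem}
\begin{proof}
A gadget of depth $j$ offers its prizes at a point of mass $\eps_g/2\ge2^{-(j+1)}$. By~(\ref{eq:level}), the rounding collects at least $\frac{\kappa L}{2}\sum_{j=0}^{h-1}\psi(2^{-(j+1)})$ per phase in expectation. Apply Proposition~\ref{prop:main} and Lemma~\ref{lem:frac}.
\end{proof}

For example, a rounding that is $\alpha$-fair only to points of mass at least $\tau\le1/2$ has loss $\Omega(\min\{\log k,\log(1/\tau)\}/\alpha)$. A rounding that occupies a point of mass $x>0$ with probability at least $x/\log_2(2/x)$ has loss $\Omega(\log\log k)$.

\section{The $k$-Server Problem with Prizes}
\label{sec:prize}
Suppose that, in addition to the mandatory requests, the input occasionally offers a prize for occupying a given point. The \emph{profit} of an algorithm is the total prize it collects minus its movement. A fractional algorithm collects each prize in proportion to its mass at the point. In this problem, no fairness assumption is needed to separate the two models.

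\begin{theorem}
For all sufficiently large $k$, there are a planar graph metric on $2k$ points and a distribution over inputs with the following two properties. A fractional online algorithm earns a positive profit, equal to $\Omega(\log k)$ times its movement. Every randomized online algorithm has expected profit at most zero.
\end{theorem}
\begin{proof}
Use the requests of Section~\ref{sec:exec} and the prizes of Section~\ref{sec:price}, divided by $13$. The second property is Proposition~\ref{prop:main}. The first request after a coin toss reveals its outcome, so a fractional online algorithm can follow our execution. By~(\ref{eq:level}) and Lemma~\ref{lem:frac}, it collects at least $\kappa hL/26$ per phase and moves at most $4L$.
\end{proof}

\section{Open Questions}
The main remaining question is whether a rounding that only has to serve the requests can achieve constant loss on every metric. Our instances do not obstruct this, because their conflicts involve small masses that such a rounding may ignore. Next, is there a consistent rounding with constant loss on all weighted trees? Our gadget relies on two different routes into the same vertex, which a tree does not have. Finally, in the Euclidean plane the optimal loss of consistent rounding lies between $\Omega(\sqrt{\log n})$ and $O(\log n)$, and we do not know which bound is closer to the truth.

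\appendix
\section{Omitted Proofs}
\label{app}

\subsection{Proof of Proposition~\ref{prop:upper}}
This is a combination of two published results.
\begin{enumerate}
\item For each fixed $\sigma>1$, every $n$-point metric $(X,d)$ admits a random $\sigma$-HST $T$ with leaf set $X$ such that $d_T\ge d$ always, and $\E[d_T(v,v')]=O(\log n)\,d(v,v')$ for all $v,v'$~\cite{FRT}.
\item On a $\sigma$-HST with $\sigma>5$, one can maintain online a random $k$-subset whose marginals are $x_t$ at every time $t$, with expected movement $O(1)$ times the cost of the execution in the tree~\cite[Section~5.2]{BBMN}.
\end{enumerate}
Sample $T$ with $\sigma=8$, and apply the second result on $T$. The marginals are correct for every $T$, so the rounding is $1$-fair and serves the requests. Its movement in $X$ is at most its movement in $T$. Using the same transportation plans in $T$ as in $X$ shows that the expected cost of the execution in $T$ is $O(\log n)$ times its cost in $X$. \qed

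\subsection{Proof of Lemma~\ref{lem:geom}}
Every edge of the template joins two consecutive layers among
\[
\{p\},\quad\{s\},\quad\{a,c,u\},\quad\{f,b,w\},\quad\{z\},\quad\{q\}.
\]
By induction, $G_h$ is layered as well, and a gadget of depth $j$ has $\ell_g=5^{h-j}$. Every directed path between its terminals has exactly this length, which gives (P5). A region is attached to the rest of the graph only at its terminals, which gives (P1).

Fix a non-leaf gadget $g$, and let $\lambda=\ell_g/5=4\delta_g$ be the length of its children. A path from an inner vertex of $g$ to any other of its ten template vertices must cross some child from one terminal to the other. So it has length at least $\lambda$.

A path from $K_g$ to the complement of $R_g^\circ$ must cross $ps$ or $zq$, which gives (P2). The edges $sa$ and $bz$ have no common endpoint, and $z$ is not an endpoint of $ab$, $sc$ or $cb$. This gives (P3).

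For (P4), let $y\in R_{sa}$. Since $d(y,s)+d(y,a)\ge\lambda$, one of these distances is at least $\lambda/2=2\delta_g$. Suppose $d(y,a)\ge\lambda/2$. A path from $y$ to $\Lambda_1$ either passes through $a$, or passes through $s$ and continues to $a$ or $b$. In both cases it has length at least $\lambda/2$. Suppose instead that $d(y,s)\ge\lambda/2$. A path from $y$ to $\Lambda_2$ either passes through $s$, or passes through $a$ and continues to $s$, $c$ or $b$. Again it has length at least $\lambda/2$. \qed

\subsection{Proof of Fact~\ref{fact:arrive}}
By induction, $\Run(g)$ touches $q_g$ only in its last step, which delivers exactly $\eps_g$. So it suffices to consider the deliveries to the inner vertices of a gadget $g$ by its children, and the deliveries to the terminals of the root.

The inner vertices of $g$ start with mass $1$, and during $\Run(g)$ they are touched only as terminals of its children. Each of $a,c,f,u,w,z$ receives all its mass before it sends any, so it is full when mass arrives. The vertex $b$ receives $\eps_g/2$ when its mass is $1-\eps_g/2$. The vertex $s$ receives $\eps_g$ when its mass is $1-\eps_g$. Finally, $q_{\rm root}$ receives one unit when its mass is $1$, and in the reset $p_{\rm root}$ receives one unit when its mass is $0$. \qed

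\end{document}
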